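# A short proof that products of three conditional expectations can diverge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan, Hu and Sun proved that iterated conditional expectations with respect to three σ-fields need not converge in probability. Their proof quotes the Kopecká–Müller–Paszkiewicz theorem on divergent products of three projections, which contains the real difficulty. We give a self-contained proof in which the projection theorem takes about a page. The construction uses translates of one bump function, arranged in two different orders. We also show that, on a non-atomic space, divergence can be arranged for every non-constant square-integrable random variable.

## 1. Results and background

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space. Given an integrable $X_0$, σ-fields $\mathcal C_i\subset\mathcal F$ and indices $k_1,k_2,\dots$, put

$$X_n=\mathbb E(X_{n-1}\mid\mathcal C_{k_n}),\qquad n\ge1. \tag{1}$$

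**Theorem 1.** *There is a single sequence $k_1,k_2,\ldots\in\{1,2,3\}$ with the following property. In each case below, there are σ-fields $\mathcal C_1,\mathcal C_2,\mathcal C_3\subset\mathcal F$ for which the sequence (1) does not converge in probability.*

- *(a) $X_0$ is a non-degenerate Gaussian variable, independent of some non-atomic σ-field $\mathcal C\subset\mathcal F$.*
- *(b) The space is non-atomic, and $X_0\in L^2$ is any variable that is not a.s. constant.*
- *(c) The space is not purely atomic, and $X_0\in L^2$ is suitably chosen.*

Part (a) is the main theorem of Lan, Hu and Sun [LHS, Theorem 1.1]. Non-degeneracy is implicit there, since conditional expectations fix constants. Part (c) is their Theorem 1.2(2). Part (b) strengthens their Theorem 1.2(1), which uses four σ-fields and specially constructed variables whose laws form a dense set. For completeness, Section 4 also proves their convergence theorem for purely atomic spaces.

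The core of Theorem 1 is the following result, which [LHS] quotes and which we prove from scratch.

**Theorem 2.** *There are orthogonal projections $P_1,P_2,P_3$ on a separable infinite-dimensional real Hilbert space $\mathcal H$, a unit vector $x_0$, and a sequence $k_n\in\{1,2,3\}$ such that $x_n=P_{k_n}x_{n-1}$ does not converge in norm.*

### Previous work

Products of two projections converge strongly, by a theorem of von Neumann [N]. Amemiya and Ando [AA] proved weak convergence for any finite number of projections and asked about strong convergence. Paszkiewicz [P1] found a counterexample with five projections. The reduction to three is due to Kopecká and Müller [KM]; see also Paszkiewicz's preprint [P2]. Komisarski [Kom] obtained divergence for five conditional expectations on an infinite measure space.

The simplest previous proof of Theorem 2 that I know is that of Kopecká and Paszkiewicz [KP, §§1–2]. It is the proof followed in the exposition [G] and built upon in [Kop]. For each of a sequence of quarter circles, it constructs a flag of perturbed subspaces, choosing the perturbations inductively. It then bounds the number of occurrences of one projection in the resulting product and proves stability under a further perturbation. Finally it glues even and odd blocks, with two of the projections exchanging roles. This takes eight lemmas.

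### What is new

The new ingredient is Lemma 3. It gives two explicit decreasing chains of subspaces such that projections onto intersections of their members follow a divergent path *exactly*. This removes the perturbed flags, the blocks and the gluing. Theorem 1(b) also appears to be new.

The remaining ingredients are known, and their short proofs are included:

- Moving slowly along a curve is an idea from Hundal [Hu] and Paszkiewicz [P1].
- Simulating a chain of projections by powers of one operator (Lemma 4), and visiting the chain out of order, are ideas of Paszkiewicz [P1, P2].
- The dilation of a positive contraction to a projection is classical; see Halmos [Ha].
- Passing to conditional expectations through a Gaussian space is the idea of [LHS].

## 2. Proof of Theorem 2

Write $P_M$ for the orthogonal projection onto a closed subspace $M$.

Here is the idea. For a finite linearly independent list of vectors, the span of the "future" $\{v_j:j\ge n\}$ meets the span of the "past" $\{v_j:j\le n\}$ in the line through $v_n$. So two chains of subspaces suffice to project onto each of these lines. For an infinite list the pasts increase forever, whereas powers of a positive contraction can only simulate a decreasing chain. We therefore use two orders that both run to infinity and are opposite only *locally*.

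### Step 1. A divergent path

Let $H=L^2(\mathbb R)$, over the reals. Let $g(u)=\sqrt2\sin\pi u$ on $[0,1]$, and $g=0$ elsewhere. For $n\ge0$ put

$$t_n=\log(n+1),\qquad v_n(u)=g(u-t_n).$$

The $v_n$ are unit vectors. Since $g$ is Lipschitz and $0<t_n-t_{n-1}<1/n$,

$$0<\rho_n:=\langle v_{n-1},v_n\rangle=1-\tfrac12\|v_n-v_{n-1}\|^2=1-O(n^{-2}).$$

Hence $c:=\prod_{n\ge1}\rho_n>0$. Put $y_0=v_0$ and $y_n=\rho_1\cdots\rho_n v_n$. Then

$$c\le\|y_n\|\le1,\qquad y_{n-1}-y_n\perp v_n,\qquad y_n\perp y_{3n+2}. \tag{2}$$

The last relation holds because $t_{3n+2}-t_n=\log3>1$.

### Step 2. Two orders

Let $s_n\in[0,2)$ be the remainder of $t_n$ modulo $2$, and put

$$a_n=t_n+2s_n,\qquad b_n=t_n-2s_n.$$

Both sequences tend to infinity, and

$$a_j\ge a_n\ \text{ and }\ b_j\ge b_n\quad\Longrightarrow\quad j=n\ \text{ or }\ t_j\ge t_n+1. \tag{3}$$

Indeed, the hypothesis says that $d:=t_j-t_n\ge2|s_j-s_n|$. If $0\le d<1$, then $s_j-s_n\equiv d\pmod 2$ gives $|s_j-s_n|\ge d$. Thus $d\ge2d$, and so $d=0$.

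Define

$$U_n=\overline{\operatorname{span}}\{v_j:a_j\ge a_n\},\qquad V_n=\overline{\operatorname{span}}\{v_j:b_j\ge b_n\}.$$

**Lemma 3.** *For every $n\ge1$, we have $P_{U_n\cap V_n}\,y_{n-1}=y_n$.*

*Proof.* Since $y_n\in U_n\cap V_n$, we must show that $y_{n-1}-y_n$ is orthogonal to every $f\in U_n\cap V_n$.

Restrict all functions to $J=(-\infty,t_n+1)$. Only the finitely many $v_j$ with $t_j<t_n+1$ have non-zero restrictions. These restrictions are linearly independent, because $v_j$ is positive just to the right of $t_j$, where all later ones vanish.

Finite-dimensional subspaces are closed, so $f|_J$ is a linear combination of these restrictions, with unique coefficients. Since $f\in U_n$, only indices with $a_j\ge a_n$ occur. Since $f\in V_n$, only indices with $b_j\ge b_n$ occur. By (3), $f$ is a multiple of $v_n$ on $J$. Finally, $y_{n-1}-y_n$ vanishes outside $J$ and is orthogonal to $v_n$, so it is orthogonal to $f$. ∎

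### Step 3. One operator for each chain

**Lemma 4** (cf. [P2, Lemma 1.3]). *Let $M_1\supset M_2\supset\cdots$ be closed subspaces of $H$, and let $\varepsilon_j>0$. There are a self-adjoint operator $0\le A\le I$ and integers $p_j\ge1$ such that $\|A^{p_j}-P_{M_j}\|\le\varepsilon_j$ for all $j$.*

*Proof.* Start with $\lambda_1=1/2$. Given $\lambda_j<1$, choose $p_j$ with $\lambda_j^{p_j}\le\varepsilon_j$, and then $\lambda_{j+1}\in(\lambda_j,1)$ with $\lambda_{j+1}^{p_j}\ge1-\varepsilon_j$.

Put $M_0=H$. Let $A$ be multiplication by $\lambda_i$ on $M_{i-1}\ominus M_i$, and the identity on $\bigcap_iM_i$. These subspaces form an orthogonal decomposition of $H$. The operator $A^{p_j}-P_{M_j}$ vanishes on $\bigcap_iM_i$. On $M_{i-1}\ominus M_i$ it is the scalar $\lambda_i^{p_j}$ if $i\le j$, and $\lambda_i^{p_j}-1$ if $i>j$. All these scalars have modulus at most $\varepsilon_j$. ∎

Recall von Neumann's theorem that $(P_UP_V)^r\to P_{U\cap V}$ strongly. (The positive contraction $T=P_UP_VP_U$ has fixed space $U\cap V$, so $T^r\to P_{U\cap V}$ strongly by the spectral theorem, and $(P_UP_V)^{r+1}=T^rP_V$.)

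Let $\delta_n=2^{-n}c/6$. By this theorem and Lemma 3, there are integers $r_n\ge1$ with

$$\|(P_{U_n}P_{V_n})^{r_n}y_{n-1}-y_n\|\le\delta_n.$$

Since $a_n\to\infty$, the indices $n\ge1$ can be listed so that $a_n$ is non-decreasing. In that order the spaces $U_n$ decrease. The same holds for $b_n$ and $V_n$. Two applications of Lemma 4 give operators $0\le A,B\le I$ and positive integers $p_n,q_n$ with

$$\|A^{p_n}-P_{U_n}\|\le\delta_n/r_n,\qquad \|B^{q_n}-P_{V_n}\|\le\delta_n/r_n.$$

Put $w_0=y_0$ and $w_n=(A^{p_n}B^{q_n})^{r_n}w_{n-1}$. All the operators involved are contractions, so replacing the $2r_n$ factors one at a time gives

$$\|w_n-y_n\|\le\|w_{n-1}-y_{n-1}\|+3\delta_n.$$

Thus $\|w_n-y_n\|\le c/2$ for all $n$. By (2),

$$\|w_{3n+2}-w_n\|\ge(\sqrt2-1)c,$$

so $(w_n)$ does not converge.

### Step 4. Three projections

For $0\le T\le I$, the operator

$$Q_T=\begin{pmatrix}T&\sqrt{T-T^2}\\ \sqrt{T-T^2}&I-T\end{pmatrix}$$

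on $\mathcal H=H\oplus H$ is self-adjoint and idempotent. Take $P_1=Q_I$, $P_2=Q_A$, $P_3=Q_B$ and $x_0=(v_0,0)$. Then

$$P_1P_2(h,0)=(Ah,0),\qquad P_1P_3(h,0)=(Bh,0).$$

In the products defining $w_1,w_2,\dots$, replace each $A$ by $P_1P_2$ and each $B$ by $P_1P_3$. Let $(k_n)$ list the resulting indices in order of application. Then $(x_n)$ has the divergent subsequence $((w_n,0))_n$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Fix $\mathcal H$, $P_i$, $(k_n)$ and $(x_n)$ as in Theorem 2. We use the standard fact that a non-atomic probability space carries a uniform random variable. It therefore has events of every probability and, by splitting binary digits, an i.i.d. sequence of standard Gaussian variables.

Suppose that $Z_0,Z_1,\dots$ are i.i.d. standard Gaussian. Let $\Gamma\subset L^2(\Omega)$ be their closed linear span, and let $G:\mathcal H\to\Gamma$ be a surjective linear isometry. We may prescribe $G(x_0)$ to be any unit vector of $\Gamma$.

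Let $\mathcal C_i$ be generated by the images under $G$ of an orthonormal basis of $P_i\mathcal H$. For $h\in\mathcal H$, the variable $G(P_ih)$ has a $\mathcal C_i$-measurable version. The centred variable $G(h-P_ih)$ is orthogonal to the generators of $\mathcal C_i$ and jointly Gaussian with them, so it is independent of $\mathcal C_i$. Therefore

$$\mathbb E(G(h)\mid\mathcal C_i)=G(P_ih). \tag{4}$$

**Proof of (a).** Write $X_0=\mu+\sigma Z_0$, with $\sigma>0$ and $Z_0$ standard Gaussian. Choose $\mathcal C$-measurable i.i.d. standard Gaussians $Z_1,Z_2,\dots$, and choose $G$ with $G(x_0)=Z_0$. By (4), $X_n=\mu+\sigma G(x_n)$. So $X_n-X_m$ is centred Gaussian with variance $\sigma^2\|x_n-x_m\|^2$. Since $(x_n)$ is not Cauchy, $(X_n)$ is not Cauchy in probability. ∎

This completes the proof of the main theorem of [LHS].

**Proof of (b).** Let $m$ be a median of $X_0$. By non-atomicity there is an event $S$ with $\mathbb P(S)=1/2$ and

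$$\{X_0>m\}\subset S\subset\{X_0\ge m\}.$$

Working separately on $S$ and $S^c$ with the conditional probabilities, construct an i.i.d. standard Gaussian sequence $N_0,N_1,\dots$ independent of $S$. Put $Z_0=(1_S-1_{S^c})|N_0|$ and $Z_j=N_j$ for $j\ge1$. These are again i.i.d. standard Gaussian, and

$$\mathbb E[X_0Z_0]=\mathbb E[(X_0-m)Z_0]=\mathbb E\big[|X_0-m|\,|N_0|\big]>0.$$

Hence $\tau:=\|P_\Gamma X_0\|_2>0$. Choose $G$ with $G(x_0)=P_\Gamma X_0/\tau$.

Each operator $\mathbb E(\cdot\mid\mathcal C_i)$ is self-adjoint and, by (4), preserves $\Gamma$. It therefore commutes with $P_\Gamma$. Thus $P_\Gamma X_n=\tau G(x_n)$, and $(X_n)$ does not converge in $L^2$.

Conditional expectations are contractions on both $L^\infty$ and $L^2$. So for every $R>0$, each $X_n$ is the sum of a variable bounded by $R$ and a variable of $L^2$-norm at most $\|X_01_{\{|X_0|>R\}}\|_2$. Hence $(X_n^2)$ is uniformly integrable, and convergence in probability would imply convergence in $L^2$. ∎

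To recover [LHS, Theorem 1.2(1)], take their fourth σ-field $\mathcal C_0$ to be $\mathcal F$, and take their dense set to consist of all non-degenerate laws with finite variance. These laws are dense in the Lévy–Prokhorov metric, and each is realised on every non-atomic space.

**Proof of (c).** Remove a maximal disjoint family of atoms, which is necessarily countable. What remains is an event $C$ of positive probability on which $\mathbb P(\cdot\mid C)$ is non-atomic. Apply (b) on $C$ to any non-constant bounded variable. Extend all the variables by zero, and adjoin $\Omega\setminus C$ to each of the three σ-fields. The relations (1) still hold, and the sequence does not converge in probability on $C$. ∎

## 4. Purely atomic spaces

The following is [LHS, Theorem 1.3]. The standard compactness argument for products of projections proves it without the Amemiya–Ando theorem.

**Theorem 5.** *Let the space be purely atomic, let $k_n\in\{1,\dots,K\}$ be arbitrary, and let $X_0\in L^p$ with $1\le p<\infty$. For any σ-fields $\mathcal C_1,\dots,\mathcal C_K\subset\mathcal F$, the sequence (1) converges in $L^p$ and almost surely. If every index occurs infinitely often, the limit is $\mathbb E(X_0\mid\mathcal I)$. Here $\mathcal I=\bigcap_k\overline{\mathcal C_k}$, and the bar denotes adjoining the null sets.*

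*Proof.* After discarding finitely many steps and the unused indices, we may assume that every index occurs infinitely often. Write $E_k=\mathbb E(\cdot\mid\mathcal C_k)$.

First let $X_0$ be bounded. The $X_n$ are uniformly bounded, so a subsequence $X_{n_j}$ converges on each of the countably many atoms, and hence in $L^2$, to some $Y$. Also,

$$\|X_{n+1}-X_n\|_2^2=\|X_n\|_2^2-\|X_{n+1}\|_2^2\longrightarrow0.$$

Suppose that some $E_k$ does not fix $Y$. Let $m_j\ge n_j$ be the first time at which the next operator to be applied does not fix $Y$. Then $\|X_{m_j}-Y\|_2\le\|X_{n_j}-Y\|_2\to0$. Along a further subsequence, that next operator is one and the same $E_k$. This gives

$$\|E_kY-Y\|_2=\lim_j\|X_{m_j+1}-X_{m_j}\|_2=0,$$

a contradiction.

So every $E_k$ fixes $Y$. Consequently $\|X_n-Y\|_2$ decreases to zero, and $Y$ is $\mathcal I$-measurable. The tower property gives $\mathbb E(X_n\mid\mathcal I)=\mathbb E(X_0\mid\mathcal I)$ for all $n$, so $Y=\mathbb E(X_0\mid\mathcal I)$. By boundedness, the convergence also holds in $L^p$.

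The conclusion extends to every $X_0\in L^p$, because bounded variables are dense and conditional expectations are contractions. Finally, convergence in $L^p$ implies convergence on each atom, and hence almost surely. ∎

## References

- [AA] I. Amemiya and T. Ando, *Convergence of random products of contractions in Hilbert space*, Acta Sci. Math. (Szeged) 26 (1965), 239–244.
- [G] O. Ginat, *The method of alternating projections*, arXiv:1809.05858.
- [Ha] P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969), 381–389.
- [Hu] H. S. Hundal, *An alternating projection that does not converge in norm*, Nonlinear Anal. 57 (2004), 35–61.
- [Kom] A. Komisarski, *Compositions of conditional expectations, Amemiya–Andô conjecture and paradoxes of thermodynamics*, J. Funct. Anal. 273 (2017).
- [Kop] E. Kopecká, *When products of projections diverge*, arXiv:1901.01921.
- [KM] E. Kopecká and V. Müller, *A product of three projections*, Studia Math. 223 (2014), 175–186.
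- [KP] E. Kopecká and A. Paszkiewicz, *Strange products of projections*, Israel J. Math. 219 (2017), 271–286; arXiv:1508.05029.
- [LHS] G. Lan, Z.-C. Hu and W. Sun, *Products of conditional expectation operators: convergence and divergence*, arXiv:1903.03917.
- [N] J. von Neumann, *On rings of operators. Reduction theory*, Ann. of Math. 50 (1949), 401–485.
- [P1] A. Paszkiewicz, *The Amemiya–Ando conjecture falls*, arXiv:1203.3354.
- [P2] A. Paszkiewicz, *In the Amemiya–Ando problem 3 is enough*, arXiv:1208.0905.
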